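\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{How long can a minority spin hold out?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study zero-temperature Glauber dynamics for the Ising model on $\ZZ^d$.
Initially each spin is minus with probability $\eps$, and ties are resolved in
favour of plus with probability $q$. For $d=2$, $q=1/2$ and small $\eps$, we
show that the time at which the origin fixates has tail
$\exp(-\Theta(\sqrt{t\log(1/\eps)}))$. This closes the gap between the bounds
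$\exp(-t^{1/2\pm\delta})$ of Fontes, Schonmann and Sidoravicius. For $q>1/2$
and small $\eps$, or for any $\eps<1$ and $q$ close to $1$, we show that the
tail is exponential in every dimension $d\ge2$, improving bounds of Damron,
Petrov and Sivakoff. In the plane the exponential rate tends to
$\min\{1,8q-4\}$ as $\eps\to0$.
\end{abstract}

\section{Introduction}

When every individual repeatedly adopts the majority opinion of its neighbours,
how quickly does a small minority disappear? Fontes, Schonmann and Sidoravicius
\cite{FSS} studied this question for the zero-temperature Ising model, and
Damron, Petrov and Sivakoff \cite{DPS} for a version with biased ties. Morris
\cite{Morris} showed that in high dimensions the minority need not be very
small, and Gheissari and Sly \cite{GS} treated low positive temperatures in the
plane.

The model is as follows. Each site of $\ZZ^d$, $d\ge2$, carries a spin and a
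Poisson clock of rate 1. When its clock rings, a site takes the spin held by the
majority of its $2d$ neighbours. If there is a tie, it becomes plus with
probability $q\ge1/2$ and minus otherwise. We write $A_t$ for the set of minus
sites at time $t$. Each site belongs to $A_0$ independently with probability
$\eps$, and we put $\beta=\log(1/\eps)$. We will estimate
\[
f(t)=\PP(0\in A_s\text{ for all }s\le t),\qquad
F(t)=\PP(0\in A_s\text{ for some }s\ge t).
\]
Clearly $f(t)\le\PP(0\in A_t)\le F(t)$.

For $d=2$, $q=1/2$ and small $\eps$, it was shown in \cite{FSS} that
$\PP(0\in A_t)$ eventually lies between $\exp(-t^{1/2+\delta})$ and
$\exp(-t^{1/2-\delta})$, for every $\delta>0$. This left the true order open.
The droplet heuristic of Huse and Fisher \cite{HF} points to
$\exp(-c\sqrt t)$. We prove that this is correct, and we also find the
dependence on the density. Both $-\log f(t)$ and $-\log F(t)$ are within
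constant factors of $\beta+\sqrt{\beta t}$, uniformly in $t\ge0$ and in small
$\eps$ (Theorem \ref{symthm}).

For any $\eps<1$ and $q$ close to 1, it was shown in \cite{DPS} that
$F(t)\le\exp(-ct/\log^2t)$ when $d=2$. For $d\ge3$ the bound there is
$\exp(-t^{a})$ for any $a<1/\min\{d-1,3\}$. We prove that the tail is
exponential in all dimensions, both in that regime and for every $q>1/2$ when
$\eps$ is small (Theorem \ref{expthm}). In the plane the rate tends to
$\min\{1,8q-4\}$ as $\eps\to0$ (Theorem \ref{ratethm}). The two terms belong to
two ways of surviving. A single spin may avoid being updated, or a large square
may hold each of its four corners in place, at cost $2q-1$ per corner per unit
time.

As in \cite{FSS}, the upper bounds come from alternately merging boxes of minus
spins and letting them erode. The difference is that we keep track of the size
of each box, so that the cost per unit length loses only a summable amount from
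one scale to the next. The lower bounds use the Cauchy--Schwarz argument and the
duality of Ferrari and Martin \cite{FM} for the return of an exclusion process
to its step configuration.

Section \ref{prelim} contains the geometry of droplets and the multiscale
argument. We treat $q=1/2$ in Section \ref{sym} and $q>1/2$ in Section
\ref{asym}, and end with some questions in Section \ref{open}.

\section{Notation and Preliminaries}\label{prelim}

We run all processes with the same clocks and coins unless we say otherwise. Then
$A_t$ is increasing in $A_0$ and decreasing in $q$. Suppressing some flips from
minus to plus can only enlarge it. Distances are in the $\ell^1$ norm.

A \emph{box} is a set $R=\prod_i[a_i,b_i]\subset\ZZ^d$, and its \emph{size} is
$\phi(R)=\sum_i(b_i-a_i+2)$. For a finite set $B$, let $\phi(B)$ be the size of
its bounding box. If two boxes are within distance 2, then
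$\phi(R\cup R')\le\phi(R)+\phi(R')$. The process started from a box $R$ never
leaves $R$, and we write $T(R)$ for the time at which it becomes empty. Boxes at
mutual distances at least 3 evolve separately and independently.

Let $d=2$ and start from the minus quadrant $[1,\infty)^2$. The plus sites of the
quadrant form a Young diagram $Y_t$, with $Y_0=\emptyset$. Each addable cell is
added at rate $q$ and each removable cell is removed at rate $1-q$. The row
lengths are the displacements of the particles in a simple exclusion process
started from a step, with rates $q$ to the right and $1-q$ to the left.

Next we describe a class of planar shapes. Quadrants are closed and parallel to
the axes. A finite set $B\subset\ZZ^2$ has \emph{property (Q)} if every site
outside $B$ is the apex of a quadrant disjoint from $B$. Such a set meets each
row and column in an interval, and its intersection with a coordinate half-plane
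again has (Q). Its complement in a box $R\supseteq B$ is a union of four Young
diagrams, so at most $16^{\phi(R)}$ subsets of $R$ have (Q).

A \emph{droplet} is a non-empty set with (Q) which meets every row and column of
its bounding box. For $x\in B$, let $m(x)$ be the number of quadrants with apex
$x$ that meet $B$ only in $x$. If $m(x)\ge1$ we call $x$ a \emph{corner}. A
corner is \emph{regular} if it has two neighbours in $B$, in which case $m(x)=1$.
It is \emph{exposed} if it has fewer. A \emph{notch} is a site outside $B$ with
at least two neighbours in $B$. By (Q) it has exactly two, one horizontal and one
vertical. Write $n_+$ for the number of notches and $n_-$ for the number of
regular corners.

\begin{lemma}\label{droplemma}
Let $B$ be a droplet.
\begin{enumerate}[(i)]
\item Adding a notch, or deleting a regular corner, gives a droplet with the same
bounding box. These two operations are inverse to each other.
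\item $n_+-n_-\le-4+\sum_{x\text{ exposed}}m(x)$.
\item Let $x$ be an exposed corner. After a symmetry of the lattice, $x$ is alone
in its column, and the parts $B_-$ and $B_+$ of $B$ to its left and right satisfy
one of the following:
\begin{itemize}
\item[(a)] $B_+=\emptyset$ and $x-e_1\in B$;
\item[(b)] $B_+$ lies strictly above the row of $x$, and $B_-$ lies weakly below
it.
\end{itemize}
Each of $B_\pm$ is empty or a droplet. If both are droplets, they share no row or
column, and their bounding boxes are at distance at least 3.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting a corner preserves (Q). If $x$ is a notch, then any quadrant which
contains $x$ and has a different apex also contains one of the two neighbours of
$x$ in $B$. So adding $x$ preserves (Q), and the rest of (i) is immediate.

For (ii), fix one of the four directions, say north-east. The set of sites weakly
south-west of some site of $B$ is bounded by a staircase. Its outer steps are the
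north-east corners of $B$, and it has one inner step fewer. Every notch whose
north-east quadrant misses $B$ is an inner step. Summing over the four directions
gives $n_+\le\sum_xm(x)-4$.

For (iii), since $x$ has at most one neighbour in $B$, we may assume that it is
alone in its column and that $x+e_1\notin B$. Both western quadrants at $x+e_1$
contain $x$. So after a reflection the south-east one misses $B$, and $B_+$ lies
strictly above $x$. If $B_+\ne\emptyset$, only the north-west quadrant at $x+e_2$
can miss $B$, which gives (b). If $B_+=\emptyset$, either (a) holds, or the same
argument at $x-e_1$ gives (b) after a reflection. The remaining claims follow,
because the rows and the columns occupied by $B$ form intervals.
\end{proof}

The \emph{droplet process} from a planar box $R$ is a collection of droplets,
initially $\{R\}$. Each notch is added at rate $1-q$ and each regular corner is
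deleted at rate $q$. Each exposed corner is deleted at rate 1, and its droplet is
then replaced by the non-empty sets among $B_\pm$, which we call the
\emph{pieces}. Different droplets stay at distance at least 3. So this is the
spin system with the flips to plus suppressed away from corners, and it survives
at least until time $T(R)$.

We now return to general $d$. A random finite family $\cF$ of boxes, with
repetitions allowed, is \emph{$(b,\ell)$-sparse} if for all $m$ and all boxes
$R_1,\dots,R_m$, the expected number of ordered $m$-tuples of distinct members of
$\cF$ equal to $(R_1,\dots,R_m)$ is at most
\[
\prod_{i=1}^m\exp\big(-b\max\{\phi(R_i),\ell\}\big).
\]
Given a threshold $H$, call a box \emph{small} if its size is at most $H$, and
\emph{large} otherwise. We use the merging procedure of bootstrap percolation
\cite{AL}, but only for small boxes. As long as two small boxes of the family are
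within distance 2, replace them by the bounding box of their union. Call the
final family $\cG$.

\begin{lemma}\label{mergelemma}
If $\cF$ is $(b,\ell)$-sparse, $0<\delta\le b$ and
$e^{\delta\ell}\ge3(2H)^{2d}$, then $\cG$ is $(b-\delta,\ell)$-sparse.
\end{lemma}

\begin{proof}
Distinct members of $\cG$ are built from disjoint subfamilies of $\cF$. A member
$R$ with $\phi(R)>2H$ is itself a member of $\cF$. Any other member $R$ is built
from $j\ge1$ boxes inside $R$, whose sizes sum to at least $\phi(R)$. There are
at most $(2H)^{2dj}$ choices for these boxes, and the product of their weights is
at most $e^{-(b-\delta)\max\{\phi(R),\ell\}}e^{-j\delta\ell}$. Now use
$\sum_{j\ge1}3^{-j}\le1$ for each member of the tuple.
\end{proof}

Given a time interval of length $\tau$ and an integer $n$, call a site $x$
\emph{fast} if there is a self-avoiding path $x_1,\dots,x_n=x$ whose clocks ring
in this order during the interval. Then
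\begin{equation}\label{fast}
\PP(x\text{ is fast})\le(2d)^n\tau^n/n!\le(2de\tau/n)^n.
\end{equation}

\begin{lemma}\label{coverlemma}
Suppose that $\cG$ covers $A_t$, and let $x\in A_s$ with $t\le s\le t+\tau$. Then
$x$ is fast for $(t,t+\tau]$, or $x$ is within distance $n$ of a large box of
$\cG$, or $x$ lies in a small box of $\cG$ whose own process, started at time
$t$, is still alive at time $s$.
\end{lemma}

\begin{proof}
Compare the process started from all the boxes of $\cG$ with the one started from
the small boxes only. In the second process the boxes evolve separately. A site
outside the large boxes can first disagree in the two processes only when its
clock rings and a neighbour already disagrees. Tracing these times backwards, we
find a self-avoiding path from a large box along which the clocks ring in order.
Either it has fewer than $n$ steps or its endpoint is fast.
\end{proof}

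The next result turns an erosion estimate into a fixation estimate. The
hypothesis is that, for some $z\in\{1,2\}$ and $\kappa\ge1$,
\begin{equation}\label{erosion}
\PP(T(R)>t)\le\exp\Big(\kappa\ell-\frac{t}{\kappa\ell^{z-1}}\Big)
\quad\text{whenever }\phi(R)\le\ell.
\end{equation}

\begin{proposition}\label{multiprop}
Assume \eqref{erosion}. There is a constant $C_0=C_0(d,\kappa)\ge2d$ with the
following property. Let $\ell_0\ge C_0$ and $b\ell_0\ge C_0\log\ell_0$, and put
$\ell_k=2^k\ell_0$. Suppose that the initial minus set is covered by a
$(b,\ell_0)$-sparse family independent of the dynamics. Then there are
deterministic times $0=t_0<t_1<\cdots$, with $t_k\le C_0(1+b)\ell_k^z$, such
that:
\begin{enumerate}[(i)]
\item $A_{t_k}$ is covered by a $(b/2,\ell_k)$-sparse family independent of the
dynamics after time $t_k$;
\item $\PP(0\in A_s\text{ for some }s\ge t_k)\le e^{-b\ell_k/4}$.
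\end{enumerate}
\end{proposition}

\begin{proof}
Put $t_{k+1}=t_k+\tau_k$ and
\[
\tau_k=\kappa(\kappa+2b)\ell_{k+1}^z,\qquad
n_k=\lceil e^{D(1+b)}\tau_k\rceil,\qquad H_k=2^{k+4}dn_k.
\]
By \eqref{erosion}, a box of size at most $\ell_{k+1}$ survives for time $\tau_k$
with probability at most $e^{-2b\ell_{k+1}}$.

Tile $\ZZ^d$ by cubes of side $n_k$. Call a cube fast if it contains a fast site,
for the interval $(t_k,t_{k+1}]$ and $n=n_k$. By \eqref{fast} we can choose
$D=D(d)$ so that a cube is fast with probability at most
$\exp(-4\cdot3^dbdn_k)$. Cubes whose indices are congruent modulo 3 are fast
independently. Hence any $m$ distinct cubes are all fast with probability at most
$e^{-4bdn_km}$. A cube has size at most $2dn_k$, and $\ell_{k+1}\le n_k$.

Define
\[
\delta_k=\frac{\log(3(2H_k)^{2d})}{\ell_k},\qquad b_0=b,\qquad
b_{k+1}=b_k-2\delta_k-2^{-k-3}b.
\]
We have $\delta_k\le C(b+\log\ell_k)/\ell_k$ with $C=C(d,\kappa)$. For large $C_0$
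this gives $\sum_k\delta_k\le b/8$, and so $b_k\ge b/2$ for all $k$.

Suppose that $A_{t_k}$ is covered by a $(b_k,\ell_k)$-sparse family $\cF_k$. Merge
it with threshold $H_k$. The result $\cG_k$ is $(b_k-\delta_k,\ell_k)$-sparse, by
Lemma \ref{mergelemma}. Let $\cF_{k+1}$ consist of boxes of three types:
\begin{itemize}
\item the small boxes of $\cG_k$ whose own processes survive from $t_k$ to
$t_{k+1}$;
\item the large boxes of $\cG_k$, each enlarged by $n_k$ on every side;
\item the fast cubes which meet the bounding box of $A_0$.
\end{itemize}
By Lemma \ref{coverlemma}, $\cF_{k+1}$ covers $A_{t_{k+1}}$.

To check sparseness, fix a tuple of boxes and a type for each of them, and
condition on $\cG_k$. The small boxes are disjoint, so they survive
independently. Let $E$ be the event that the chosen small boxes all survive, and
$E'$ the event that the chosen cubes are all fast. The bound
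$\PP(E\cap E')\le\sqrt{\PP(E)\PP(E')}$ gives a factor $e^{-b\ell_{k+1}}$ for each
small box of size at most $\ell_{k+1}$, and a factor $e^{-2bdn_k}$ for each cube.
Now average over $\cG_k$. If $R$ is the enlargement of a large box $R'$, then
\[
\phi(R')=\phi(R)-2dn_k\ge(1-2^{-k-3})\phi(R).
\]
So, whatever its type, each box $R$ of the tuple contributes at most
\[
\exp\big(-(b_k-\delta_k-2^{-k-3}b)\max\{\phi(R),\ell_{k+1}\}\big).
\]
Summing over types costs a factor $3\le e^{\delta_k\ell_k}$ per box. Thus
$\cF_{k+1}$ is $(b_{k+1},\ell_{k+1})$-sparse, and (i) follows by induction.

If $0\in A_s$ for some $s\in[t_j,t_{j+1}]$, then the origin is fast, or lies in a
small box of $\cG_j$, or lies in an enlarged large box. At most $m^{2d}$ boxes of
size at most $m$ contain the origin. So this event has probability at most
$3\sum_{m\ge\ell_j}m^{2d}e^{-bm/2}$. For $m\ge\ell_0$ we have
$e^{-bm/4}\le m^{-C_0/4}$. Summing over $j\ge k$ gives (ii) when $C_0$ is large.
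\end{proof}

We apply the proposition after deleting the initial minus sites outside a large
box. All our bounds are uniform in that box. They pass to the infinite system,
since by \eqref{fast} the truncated processes converge locally on bounded time
intervals.

In particular, take $\ell_0=C_0$ and $b=\beta/C_0$. The initial minus sites, seen
as boxes of size $2d$, form a $(b,\ell_0)$-sparse family. If
$\beta\ge C_0\log C_0$, the proposition applies and $b\ge1$. Choosing $k$ with
$t_k\le t<t_{k+1}$, we obtain
\begin{equation}\label{upper}
F(t)\le\exp\big(-c(\beta+\beta^{1-1/z}t^{1/z})\big)\quad\text{for all }t\ge0,
\end{equation}
where $c=c(d,\kappa)>0$.

\section{$q=1/2$}\label{sym}

In this section $d=2$ and $q=1/2$. The erosion estimate is essentially known
\cite{CSS,FSS}. It rests on the fact that a droplet loses area at a constant
rate, and we include the short proof.

\begin{lemma}\label{symerosion}
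The bound \eqref{erosion} holds with $z=2$ and $\kappa=16$.
\end{lemma}

\begin{proof}
Run the droplet process from $R$. By Lemma \ref{droplemma}(ii), the area of each
droplet has drift at most
\[
-2+\sum_{x\text{ exposed}}\big(m(x)/2-1\big).
\]
This is at most $-1$. Indeed $m(x)=4$ only if the droplet is a single site. If
$m(x)=3$, all its other sites lie in one open quadrant at $x$, and this can
happen for at most two sites $x$.

Each row contains at most two corners and two notches, so the total jump rate is
at most $4\ell$. Let $a$ be the total area and $s=1/(8\ell)$. For $a>0$, the
generator applied to $e^{sa}1_{\{a>0\}}$ is at most
$(-s+4\ell s^2)e^{sa}=-e^{sa}/(16\ell)$. Since $|R|\le\ell^2$, we get
$\PP(T(R)>t)\le\exp(\ell/8-t/(16\ell))$.
\end{proof}

For the lower bound we need two facts about the diagram $Y_t$. The first gives the
cost of holding it back. Its last step is the argument of
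\cite[Theorem 3.4]{FM}, applied to a killed process.

\begin{lemma}\label{holdlemma}
For all $n\ge1$ and $t\ge0$,
\[
\PP\big(Y_s\subseteq[1,n]^2\text{ for all }s\le t,\ Y_t=\emptyset\big)
\ge4^{-n}\exp\Big(-\frac{\pi^2t}{8n}\Big).
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of exclusion configurations $\eta$ which are full on
$(-\infty,0]$ and empty on $[n,\infty)$. Kill the process when it leaves
$\Omega$. Its kernel $K_t$ is symmetric. With $\theta_i=\pi i/(2n)$, consider the
spiral trial function
\[
g(\eta)=\prod_{i=1}^{n-1}(\cos\theta_i)^{\eta_i}(\sin\theta_i)^{1-\eta_i}.
\]
It has norm 1 in $\ell^2(\Omega)$. Its Dirichlet form, including the killing, is
\[
\frac12\sum_{i=0}^{n-1}\sin^2(\theta_{i+1}-\theta_i)\le\frac{\pi^2}{8n}.
\]
By Jensen's inequality $\langle g,K_tg\rangle\ge e^{-\pi^2t/(8n)}$. The norm of a
non-negative symmetric matrix is at most its largest row sum. So some
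$\eta\in\Omega$ survives until time $t$ with probability at least
$e^{-\pi^2t/(8n)}$.

Suppose that $\eta$ has $k$ particles in $[1,n-1]$. Survival then means that the
corresponding diagram keeps at most $k$ rows and $n-1-k$ columns. By monotonicity
the empty diagram does so with at least the same probability. Hence $Y$ stays in
$[1,n]^2$ until time $t$ with probability at least $e^{-\pi^2t/(8n)}$.

Now let $K'_t$ be the symmetric kernel of $Y$ killed on leaving $[1,n]^2$. There
are at most $4^n$ states, so
\[
K'_t(\emptyset,\emptyset)=\sum_yK'_{t/2}(\emptyset,y)^2
\ge4^{-n}\Big(\sum_yK'_{t/2}(\emptyset,y)\Big)^2
\ge4^{-n}e^{-\pi^2t/(8n)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{growlemma}
Let $N_t$ be the side of the largest square in $Y_t$. There is an integer $K\ge3$
such that, with probability at least $7/8$, we have $N_t\ge\sqrt t/8+3-K$ for all
$t\ge0$.
\end{lemma}

\begin{proof}
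$N_t$ is the number of particles to the right of the initial step. So
$\EE N_t=\EE\max\{W_t,0\}\sim\sqrt{t/(2\pi)}$, where $W$ is a simple random walk
of rate 1. In the symmetric exclusion process from a fixed configuration, the
probability that given sites are all empty is at most the product of the
individual probabilities \cite[Chapter VIII, Proposition 1.7]{Liggett}. Writing
$e^{-\eta_i}=e^{-1}+(1-e^{-1})(1-\eta_i)$ and expanding the product, we get
\[
\EE e^{-N_t}\le\exp\big(-(1-e^{-1})\EE N_t\big)\le e^{-\sqrt t/4}
\]
for large $t$. Thus $\PP(N_t\le\sqrt t/5)\le e^{-\sqrt t/20}$. The process $N$
jumps at rate at most 1. By the Borel--Cantelli lemma, almost surely
$N_t\ge\sqrt t/8$ for all large $t$, and the lemma follows.
\end{proof}

\begin{theorem}\label{symthm}
Let $d=2$ and $q=1/2$. There are $c,C,\eps_0>0$ such that, for all
$0<\eps\le\eps_0$ and all $t\ge0$,
\[
\exp\big(-C(\beta+\sqrt{\beta t})\big)\le f(t)\le F(t)\le
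\exp\big(-c(\beta+\sqrt{\beta t})\big).
\]
\end{theorem}

\begin{proof}
The upper bound is \eqref{upper} together with Lemma \ref{symerosion}.

For the lower bound we start from a thin square frame of minus sites. Its inner
corners fill in by themselves, and we pay to make its outer corners erode more
slowly than that. Let $J\ge0$ be an integer, take $K$ from Lemma \ref{growlemma},
and put $L=2^{J+1}+2K+1$. The frame is $[1,L]^2\setminus[K+1,L-K]^2$. It has at
most $4KL$ sites.

Let $V_s$ be the minus set of the process started from $[1,L]^2$. Let $U_s$ be the
plus set of an independent process, started with plus on $[K+1,L-K]^2$ and minus
elsewhere. While $U_s$ and $V_s^c$ are at distance at least 3, no site is
influenced by both. Until that fails, $V_s\setminus U_s$ therefore has the
transition rates of the process started from the frame.

Put $s_0=0$, $s_j=64\cdot4^j$ for $1\le j\le J$, and $s_{J+1}=\infty$. Let
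$r(s)=2^j$ for $s\in[s_j,s_{j+1})$, so that $r(s)\le\sqrt s/8+1$. Let $E_1$ be the
event that, for all $s\le t$, the set $[1,L]^2\setminus V_s$ is contained in the
four squares of side $r(s)$ at the vertices of $[1,L]^2$. As long as this holds,
its four parts evolve as independent copies of $Y$. Apply Lemma \ref{holdlemma} on
each of the intervals $[s_j,s_{j+1}]\cap[0,t]$ in turn. This gives
\[
\PP(E_1)\ge\exp\big(-C'(2^J+t/2^J)\big)
\]
for an absolute constant $C'$.

The set $U_s$ stays inside $[K+1,L-K]^2$. It is also contained in each of the four
processes started from the plus quadrants at the vertices of that square. Let
$E_2$ be the event that the conclusion of Lemma \ref{growlemma} holds for all
four. Then $\PP(E_2)\ge1/2$, and $E_2$ is independent of $E_1$.

On $E_2$, every site of $U_s$ has a coordinate which is at least
$K+N_s+1\ge r(s)+3$, where $N_s$ refers to the south-west vertex. The same holds,
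after reflection, at the other three vertices. So on $E_1\cap E_2$ the sets $U_s$
and $V_s^c$ remain at distance at least 3 until time $t$, and the site
$(2^J+1,1)$ is minus throughout $[0,t]$. By monotonicity and translation
invariance,
\[
f(t)\ge\tfrac12\,\eps^{4KL}\exp\big(-C'(2^J+t/2^J)\big).
\]
Choose $J$ with $2^J\le1+\sqrt{t/\beta}<2^{J+1}$ to finish the proof.
\end{proof}

By monotonicity in $\eps$, a lower bound $f(t)\ge e^{-C(\eps)\sqrt t}$ for $t\ge1$
holds at every density $\eps>0$.

\section{$q>1/2$}\label{asym}

\subsection{Exponential tails}

For $d=2$, erosion in linear time was proved in \cite{DPS}, where it was also
predicted for all $d$. We use an exponential Lyapunov function in the spirit of
\cite{GPR}, with a much steeper weight in $d-1$ of the directions.

\begin{lemma}\label{asymerosion}
For $d\ge2$ and $q>1/2$, the bound \eqref{erosion} holds with $z=1$ and some
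$\kappa=\kappa(d,q)$.
\end{lemma}

\begin{proof}
Let $R=\prod_i[1,a_i]$. Allow a minus site to flip only if it is a maximal element
of the minus set in the coordinatewise order. The minus set then remains a
down-set of $R$. Describe it by its column heights $h(y)$, $y\in\ZZ^{d-1}$. A
non-empty column grows at rate at most $1-q$, and an empty one never grows. A
non-empty column $y$ shrinks at rate at least $q$, unless it is \emph{blocked},
meaning that $h(y+e_i)=h(y)$ for some $i<d$. Put
\[
\Phi=\sum_{y:\,h(y)\ge1}e^{sh(y)}M^{y_1+\dots+y_{d-1}}.
\]
A blocked column has $1/M$ times the weight of a column that blocks it. So the
blocked columns have total weight at most $(d-1)\Phi/M$, and the generator applied
to $\Phi$ is at most
\[
\Big[(1-q)(e^s-1)-q(1-e^{-s})\Big(1-\frac{d-1}M\Big)\Big]\Phi.
\]
Since $q>1-q$, the bracket is negative for a large $M$ and a small $s>0$.
Initially $\Phi\le e^{C\phi(R)}$, and $\Phi\ge1$ until the set is empty.
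\end{proof}

\begin{theorem}\label{expthm}
Let $d\ge2$. Suppose either that
\begin{itemize}
\item[(a)] $q>1/2$ and $\eps$ is small enough, depending on $d$ and $q$; or that
\item[(b)] $\eps<1$ and $q$ is close enough to 1, depending on $d$ and $\eps$.
\end{itemize}
Then there are $c,C>0$ such that $\eps e^{-t}\le f(t)\le F(t)\le Ce^{-ct}$ for all
$t\ge0$.
\end{theorem}

\begin{proof}
The lower bound is the probability that the origin starts as minus and its clock
does not ring. In case (a), the upper bound is \eqref{upper} with $z=1$.

For (b), tile $\ZZ^d$ by cubes of side $L$. For each cube, consider the process
started with the given spins inside it and minus spins outside. The outside stays
minus, so these processes are independent. By \cite[Proposition 2.4]{DPS}, there
is $a=a(d,\eps)>0$ such that, when $q=1$, the cube eventually becomes all plus
with probability at least $1-e^{-aL}$. Put $\ell_0=d(L+1)$ and $b=a/(4d)$. Take
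$L$ so large that these meet the conditions of Proposition \ref{multiprop}, with
$\kappa=\kappa(d,3/4)$.

We can now choose $t_*$, and then $q_0\in[3/4,1)$, such that for $q\ge q_0$ a cube
is all plus at time $t_*$ with probability at least
$1-e^{-aL/2}\ge1-e^{-b\ell_0}$. After truncation, the cubes where this fails give
a $(b,\ell_0)$-sparse cover of $A_{t_*}$. By monotonicity \eqref{erosion} holds
with the same $\kappa$ for all $q\ge3/4$. Apply Proposition \ref{multiprop} from
time $t_*$.
\end{proof}

\subsection{The rate in the plane}

Write $\gamma=2q-1$ and $\lambda=\min\{1,4\gamma\}$.

\begin{theorem}\label{ratethm}
Let $d=2$, $q>1/2$ and $0<\delta<\lambda$. For all sufficiently small $\eps>0$,
\[
-\lambda\le\liminf_{t\to\infty}\frac{\log f(t)}t
\le\limsup_{t\to\infty}\frac{\log F(t)}t\le-\lambda+\delta.
\]
\end{theorem}

We begin with the lower bound. Since $f(t)\ge\eps e^{-t}$, we may assume that
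$4\gamma<1$. The duality of Ferrari and Martin \cite[Theorem 4.1]{FM} states that
\[
\PP_q(Y_\tau=\emptyset)=e^{-\gamma\tau}\,\PP_{1-q}(Y_\tau=\emptyset).
\]
With parameter $1-q$ the chain $Y$ is positive recurrent. So there is $c>0$ such
that the left side is at least $2ce^{-\gamma\tau}$ for all large $\tau$. Fix such
a $\tau$. For large $n$, the probability that $Y$ stays in $[1,n]^2$ until time
$\tau$ and is then empty is at least $ce^{-\gamma\tau}$. Start from a minus square
of side $2n+3$, and require this at each of its four vertices in each successive
interval of length $\tau$. The centre then stays minus, so
\[
f(t)\ge\eps^{(2n+3)^2}\big(ce^{-\gamma\tau}\big)^{4\lceil t/\tau\rceil}.
\]
Letting $t\to\infty$ and then $\tau\to\infty$ gives the first inequality.

For the upper bound we need an erosion estimate with the right rate and a
prefactor that is only exponential in the size of the box.

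\begin{lemma}\label{sharperosion}
There is $K'=K'(q,\delta)$ such that
$\PP(T(R)>t)\le e^{K'\phi(R)-(\lambda-\delta)t}$ for all planar boxes $R$ and all
$t\ge0$.
\end{lemma}

\begin{proof}
By monotonicity in $q$ we may assume that $\gamma\le1/4$, so that
$\lambda=4\gamma$. Let $u_t(B)$ be the probability that $B$ is one of the droplets
at time $t$ in the droplet process from $R$. Then
\[
\frac{d}{dt}u_t(B)=\sum_{B'}u_t(B')\rho(B',B)-\rho(B)u_t(B),
\]
where $\rho(B',B)$ is the rate at which $B'$ produces $B$, and $\rho(B)$ is the
total jump rate of $B$. Let $S(B)$ be the sum, over the four sides of the bounding
box of $B$, of the number of sites of $B$ on that side. Put
$w(B)=\mu^{-\phi(B)}e^{\eta S(B)}$. We claim that for a small $\eta>0$ and a large
$\mu$,
\begin{equation}\label{super}
\sum_{B'}\frac{w(B')}{w(B)}\rho(B',B)-\rho(B)\le-\lambda+\delta
\quad\text{for every droplet }B.
\end{equation}

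First take the terms in which $B'$ is $B$ with a notch added or a regular corner
deleted. Let $n_0$ be the number of exposed corners of $B$. If all the ratios of
weights were 1, these terms and $-\rho(B)$ would sum to
\begin{align*}
&qn_++(1-q)n_--\big((1-q)n_++qn_-+n_0\big)\\
&\qquad=\gamma(n_+-n_-)-n_0
\le-4\gamma+\sum_{x\text{ exposed}}(\gamma m(x)-1)\le-\lambda,
\end{align*}
by Lemma \ref{droplemma}(ii). The ratio exceeds 1 only for notches on a side of
the bounding box. There are at most eight of these, and for them it is at most
$e^{2\eta}$. Fix $\eta$ with $8(e^{2\eta}-1)\le\delta/2$.

In the remaining terms, $B$ is a piece of $B'$ after the deletion of an exposed
corner $x$. In case (a) of Lemma \ref{droplemma}(iii), $x$ is attached to the
outside of one side of $B$. If that side contains $s$ sites of $B$, there are $s$
choices for $x$, and
\[
\phi(B')=\phi(B)+1,\qquad S(B')\le S(B)-s+3.
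\]
These terms contribute at most $4\mu^{-1}\sup_sse^{-\eta(s-3)}$.

In case (b), let $j=\phi(B')-\phi(B)\ge1$. The site $x$ is within distance 2 of a
vertex of the bounding box of $B$. The set $B'\setminus B$ has (Q), and lies in a
square of side $j$ with a vertex at $x$. So there are at most $C^j$ choices for
$(B',x)$, with $C$ an absolute constant, and $S(B')\le S(B)+4j$. These terms
contribute at most $\sum_{j\ge1}(Ce^{4\eta}/\mu)^j$. For large $\mu$ the two cases
together contribute at most $\delta/2$, which proves \eqref{super}.

The equation for $u$ is a finite linear system with non-negative off-diagonal
coefficients. Hence \eqref{super} gives
$u_t(B)\le e^{-(\lambda-\delta)t}w(B)/w(R)$. There are at most $16^{\phi(R)}$
droplets in $R$, and each satisfies $w(B)/w(R)\le(\mu e^{2\eta})^{\phi(R)}$. Sum
over $B$.
\end{proof}

To complete the proof of Theorem \ref{ratethm}, we stop the multiscale argument
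early and finish with one long step. Apply Proposition \ref{multiprop} with $z=1$,
$\ell_0=C_0$ and $b=\beta/C_0$, taking $\eps$ so small that also $b/4\ge K'+1$.
For large $t$, choose $k$ with $\sqrt t\le\ell_k<2\sqrt t$. Then
$t_k=O(\sqrt t)$. Merge the $(b/2,\ell_k)$-sparse cover of $A_{t_k}$ with
threshold $H=t^2$. By Lemma \ref{mergelemma}, the result is $(b/4,\ell_k)$-sparse
once $t$ is large.

Now apply Lemma \ref{coverlemma} on $(t_k,t+1]$ with $n=\lceil100t\rceil$. By
\eqref{fast}, the origin is fast with probability at most $e^{-t}$. It is within
distance $n$ of a large box with probability at most
$\sum_{m>t^2}(5m)^4e^{-m}\le e^{-t}$. By Lemma \ref{sharperosion}, it lies in a
small box that is still alive at time $t$ with probability at most
\[
\sum_{R\ni0}e^{-(K'+1)\phi(R)}e^{K'\phi(R)-(\lambda-\delta)(t-t_k)}
=e^{-(\lambda-\delta)t+O(\sqrt t)}.
\]
So the origin is minus at some time in $[t,t+1]$ with probability at most
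$e^{-(\lambda-\delta)t+O(\sqrt t)}$. Summing over $t,t+1,\dots$ gives the last
inequality of the theorem. \qed

\section{Further remarks and questions}\label{open}

\begin{enumerate}[(i)]
\item For $d=2$ and $q=1/2$, does $-t^{-1/2}\log F(t)$ converge? We have only a
heuristic for the constant. A diagonal of $L$ minus sites costs $\beta L$ and
spans a square of side $L$. Lemma \ref{holdlemma} suggests that holding the four
corners of that square costs $\pi^2t/(2L)$. Optimizing over $L$ predicts a limit
asymptotic to $\pi\sqrt{2\beta}$ as $\eps\to0$.
\item Proposition \ref{multiprop} can be started at any time and from any scale.
So an upper bound $F(t)\le Ce^{-c\sqrt t}$ holds at every density for which the
minus set is at some time covered by a family meeting its conditions, uniformly
in the truncation. Does this happen for all $\eps<1/2$?
\item For fixed small $\eps$, Theorem \ref{ratethm} determines the rate only up to
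an error which vanishes as $\eps\to0$. Does $-t^{-1}\log F(t)$ converge, and is
its limit strictly below $8q-4$ when $q<5/8$?
\item Our results for $q=1/2$ concern the plane, with ties flipping at the
heat-bath rate $1/2$. We have not treated the other tie rates allowed in
\cite{FSS}, or symmetric ties in dimensions $d\ge3$.
\end{enumerate}

\end{document}
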